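\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{{\rm f}}
\newcommand{\lse}{{\rm lse}}
\newcommand{\mot}{{\rm mot}}
\newcommand{\et}{{\rm \acute{e}t}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\Tors}{{\rm Tors}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Sym}{{\rm Sym}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[Motivic cohomology of local rings by cycles over subfields]{Geometric presentations of the motivic cohomology of local rings by cycles over subfields}
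\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local ring containing a field, whose residue field has infinite transcendence degree. We prove that the connective $K$-theory of $A$, and its motivic complexes in degrees up to the weight, are homotopy colimits of those of the subfields of $A$. We deduce that the ordinary colimit of Bloch's cycle complexes of the subfields is a complex of free abelian groups that computes this motivic cohomology, integrally and in every characteristic. A modification in the manner of Gabber and Kerz removes the hypothesis on the residue field.

In particular, all motivic cohomology groups of all equicharacteristic Artin local rings have presentations by cycles. For $k[t]/(t^{m+1})$ in the Milnor range, such a presentation was found by J. Park. We show that his complex does not give the motivic cohomology off that range.
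\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and the results}
The motivic cohomology of a field $k$ is described by algebraic cycles: it is the homology $\CH^q(k,n)$ of the complex $z^q(k,\bullet)$ of S. Bloch \cite{Bl}. In the Milnor range $n=q$, Nesterenko-Suslin \cite{NS} and B. Totaro \cite{To} identified this group with $K_n^M(k)$. For a ring such as $k_{m+1}:=k[t]/(t^{m+1})$ the same complex is of no use, because cycles do not see nilpotents.

One remedy is the additive theory of Bloch-Esnault \cite{BE}. Another, due to Park-\"Unver \cite{PU}, is to take suitable cycles over $k[[t]]$ and to identify those that agree modulo $t^{m+1}$; see also \cite{P1} for general schemes. Along the second line, J. Park \cite{P2} presented the improved Milnor $K$-group $\widehat K^M_n(k_{m+1})$ of an arbitrary field $k$ by what he calls ${\rm d}$-cycles. Both \cite{PU} and \cite{P2} leave the off-Milnor range $n>q$, and more general rings, to future work.

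The groups to be presented are now known: Elmanto-Morrow \cite{EM} constructed motivic complexes $\Z(q)^{\mot}$ for all rings containing a field, with cohomology ${\rm H}^i_{\mathcal M}(-,\Z(q))$. For a local ring and $i\le q$, they computed these groups by totalizing the motivic complexes of a simplicial resolution by ind-smooth rings. This leaves the question: \emph{is there a single complex of cycles, attached to the ring itself, that gives all these groups?}

We show that it suffices to use the cycles that are defined over subfields of the ring. For a local ring $A$ containing a field, let $\cS(A)$ be the set of its finitely generated subfields, where $F\le F'$ means that $F'$ is a separable extension of $F$. We define the complex of \emph{$\f$-cycles} and its homology by
\begin{equation}\label{eqn:def}
z^q_\f(A,\bullet):=\colim_{F\in\cS(A)}z^q(F,\bullet),\qquad \CH^q_\f(A,n):={\rm H}_n(z^q_\f(A,\bullet)).
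\end{equation}
This is an ordinary colimit. It is far from filtered: for $x\in\C$ transcendental, each of $x$ and $x+t$ lies in a subfield of $\C[t]/(t^2)$, but no subfield contains both.

We call $A$ \emph{big} if its residue field has infinite transcendence degree over the prime field. For instance, local $\C$-algebras are big. For general $A$ we also define improved groups $\widehat{\CH}{}^q_\f(A,n)$ by adjoining variables (Definition \ref{defn:improved}).

\begin{thm}\label{thm:main}
Let $A$ be any local ring containing a field, and let $n\ge q\ge0$.
\begin{enumerate}
\item The group $z^q_\f(A,n)$ is free abelian. If $A$ is henselian of characteristic $0$, a basis is given by the closed subschemes of $\square^n_A$ that are defined over a subfield of $A$, and whose closed fiber is an integral nondegenerate cycle of codimension $q$ meeting the faces properly.
\item If $A$ is big, there is a natural isomorphism
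$$\CH^q_\f(A,n)\simeq{\rm H}^{2q-n}_{\mathcal M}(A,\Z(q)).$$
\item For any residue field, there is a natural isomorphism
$$\widehat{\CH}{}^q_\f(A,n)\simeq{\rm H}^{2q-n}_{\mathcal M}(A,\Z(q)).$$
\end{enumerate}
If $A$ is Artin, then $(2)$ and $(3)$ hold for all integers $n$.
\end{thm}

The ring need not be noetherian or reduced, and its characteristic is arbitrary. The complex has the shape proposed in \cite{PU} and \cite{P2}: $z^q_\f(k_{m+1},\bullet)$ is the quotient of $z^q_\f(k[[t]],\bullet)$ by congruence modulo $t^{m+1}$ (Proposition \ref{prop:modI}).

Behind Theorem \ref{thm:main} is the following statement, which says that the $K$-theory of singular local rings is determined by the $K$-theory of fields as a functor. Here and below, $K$ denotes connective $K$-theory.

\begin{thm}\label{thm:fields}
For every big local ring $A$ containing a field, the maps
$$\hocolim_{F\in\cS(A)}K(F)\to K(A),\qquad \hocolim_{F\in\cS(A)}\Z(q)^{\mot}(F)\to\tau^{\le q}\Z(q)^{\mot}(A)$$
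are equivalences.
\end{thm}

For the algebras of \cite{P2}, we obtain the following answer off the Milnor range. Its second part shows that the choice of cycles matters.

\begin{thm}\label{thm:artin}
Let $m\ge1$.
\begin{enumerate}
\item If ${\rm char}(k)=0$ and $n\ge q$, then
$$\widehat{\CH}{}^q_\f(k_{m+1},n)\simeq\CH^q(k,n)\oplus\bigoplus_{w}t^w\,\Omega_{k/\Q}^{2q-n-1},$$
where $(m+1)(n-q)<w<(m+1)(n-q+1)$.
\item Let $X=\Spec\C[[t]]$ and $q<n<2q$. No isomorphism between Park's group $\CH^q_{\rm d}(X/(m+1),n)$ and ${\rm H}^{2q-n}_{\mathcal M}(\C_{m+1},\Z(q))$ commutes with the substitutions $t\mapsto\lambda t$, $\lambda\in\C^\times$.
\end{enumerate}
\end{thm}

Part (2) contradicts nothing in \cite{P2}, where no claim is made for $n\neq q$. As a further application, we show that the tangent complex of Bloch's complex is a resolution of $\Omega^{q-1}_{k/\Q}$ (Theorem \ref{thm:tangent}).

Our results have two limits. We do not treat mixed characteristic. Also, a singular local ring of positive dimension can have motivic cohomology in degrees $>q$, and $\f$-cycles do not see it.

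\subsection{Sketch of the main ideas}
There are two independent steps. In \S\ref{sec:cycles} we show that the colimit \eqref{eqn:def} is also a homotopy colimit. The reason is that a cycle has a smallest field of definition. To make this argument work in characteristic $p$, we allow only separable inclusions in $\cS(A)$.

The second step is Theorem \ref{thm:fields}. Suppose we are given finitely many subfields $F\subset A$ and matrices $x\in GL_N(A)$. Choose $b\in GL_N(A)$ whose residue is generic over all of them. Then the entries of each $xb$ generate a subfield of $A$ over each $F$. This translation gives a contraction, which proves that $BGL_N(A)$ is the homotopy colimit of the $BGL_N(F)$. That settles $K$-theory, and hence motivic cohomology with rational coefficients (\S\ref{sec:translation}).

With finite coefficients, motivic cohomology is built from differential forms, \'etale cohomology, and the cokernel of $1-C^{-1}$ (\S\ref{sec:finite}). We express the last two by algebraic groups twisted by chains of finite algebras, \'etale in one case and purely inseparable in the other. We then translate the group and the torsor at the same time.

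Generic elements have long been used in presentations of $K$-groups, for instance by W. van der Kallen \cite{vdK} and in \cite{NS}. Our treatment of torsors uses the versal torsors of \cite{GMS}. Theorem \ref{thm:fields} should be compared with the theorem of Bhatt-Lurie that $K$ is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY}, and with its motivic version in \cite{EM}; we use both. The improved groups follow O. Gabber and M. Kerz \cite{Ke2}.

\medskip

\textbf{Conventions:} We fix a prime field $k_0$. Rings are commutative $k_0$-algebras, maps of local rings are local, and $\Omega_B=\Omega_{B/k_0}$. Separable field extensions need not be algebraic. Torsors are taken in the fppf topology. We regard $D(\Z)$ as an $\infty$-category, and homotopy colimits of abelian groups are formed in it.

\section{Recollection on cycles and motivic cohomology}

\subsection{Higher Chow cycles of fields}
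Let $\square=\mathbb P^1\setminus\{1\}\simeq\mathbb A^1$. The faces of $\square^n$ are obtained by setting some coordinates equal to $0$ or $\infty$. For a field $F$, we call a closed subscheme $Z\subset\square^n_F$ \emph{admissible} if it is integral, meets all faces properly, and is not pulled back along a projection that omits a coordinate. The group $z^q(F,n)$ is free on the admissible $Z$ of codimension $q$, and the differential is the alternating sum of the intersections with the faces.

The complex $z^q(F,\bullet)$ is functorial in $F$ and commutes with directed unions. If $F'/F$ is a regular extension, then $Z$ is admissible if and only if $Z_{F'}$ is. We write $F_Z$ for the smallest field of definition of $Z$. It is generated by the coefficients of a reduced Gr\"obner basis of the ideal of $Z$.

\subsection{Lisse motivic cohomology}
Let $\Z(q)^{\lse}$ be the left Kan extension of motivic cohomology from smooth $k_0$-algebras to all rings. It commutes with filtered colimits. For a finitely generated field $F$, it is naturally equivalent to $z^q(F,\bullet)[-2q]$, by \cite{V1} and the cubical comparison of \cite{Le}.

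Such a Kan extension is computed at $A$ by any simplicial resolution $P_\bullet\to A$ in which the $P_i$ are ind-smooth and the maps $P_i\to A$ are henselian surjections (see \cite[\S1.3]{EM} and \cite[proof of Proposition 1.17]{LM}). We obtain a functorial one by henselizing the standard resolution by polynomial rings. If $A$ is local, so are the $P_i$.

\begin{thm}[{\cite[\S\S1.2, 1.3, 3 and Theorem 9.2]{EM}}]\label{thm:EM}
Let $A$ be a local ring.
\begin{enumerate}
\item $\Z(q)^{\lse}(A)\simeq\tau^{\le q}\Z(q)^{\mot}(A)$, and its ${\rm H}^q$ is $\widehat K^M_q(A)$. If $A$ is Artin, the truncation is unnecessary.
\item $K(A)$ has a natural filtration with graded pieces $\Z(q)^{\lse}(A)[2q]$, $q\ge0$. It splits naturally after tensoring with $\Q$.
\item If $A$ is Artin with residue field $k$ of characteristic $0$, the fiber of $\Z(q)^{\mot}(A)\to\Z(q)^{\mot}(k)$ is naturally the fiber of $L\Omega^{<q}_A[-1]\to\Omega^{<q}_k[-1]$.
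\end{enumerate}
\end{thm}

Here $L\Omega^{<q}$ is the derived de Rham complex modulo the $q$-th step of the Hodge filtration. We write $L\Omega^j$ for the left derived functor of $\Omega^j$.

\subsection{Finite coefficients}
For a map $B\to E$ of $\F_p$-algebras, put
$$\tnu^q(E/B):={\rm coker}\left(1-C^{-1}:\Omega^q_{E/B}\to\Omega^q_{E/B}/d\Omega^{q-1}_{E/B}\right),\qquad\tnu^q(E):=\tnu^q(E/\F_p).$$
The inverse Cartier operator $C^{-1}$ sends $a\,\omega$ to $a^p\omega$ when $\omega=d\log u_1\wedge\cdots\wedge d\log u_q$. We need a relative form of a rigidity result from \cite{CMM}.

\begin{lem}\label{lem:rigid}
If $E$ is local and $(E,I)$ is a henselian pair, then $\tnu^q(E/B)\to\tnu^q((E/I)/B)$ is an isomorphism.
\end{lem}

\begin{proof}
The map on $q$-forms is surjective, with kernel contained in $I\Omega^q+d\Omega^{q-1}$. As $E$ is local, $I\Omega^q$ is generated by the $a\,\omega$ with $a\in I$ and $\omega$ as above. Hensel's lemma gives $c$ with $a=c-c^p$, and then $a\,\omega=(1-C^{-1})(c\,\omega)$.
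\end{proof}

\begin{lem}\label{lem:finite}
Regard $\Z(q)^{\lse}$ as a functor on local rings.
\begin{enumerate}
\item For a prime $\ell\neq{\rm char}(k_0)$, we have $\Z(q)^{\lse}/\ell\simeq\tau^{\le q}R\Gamma_{\et}(-,\mu_\ell^{\otimes q})$.
\item If $k_0=\F_p$, then $\Z(q)^{\lse}/p$ is obtained from $\tnu^q$ and the $L\Omega^j$, $j\le q$, by finitely many shifts and cones.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For ind-smooth local rings this is the Beilinson-Lichtenbaum conjecture, proven in \cite{V2}. The right-hand side is invariant under henselian surjections by \cite{Ga}. Now evaluate on $P_\bullet$.

(2) For ind-smooth local rings, $(\Z(q)/p)[q]$ is the kernel of $1-C^{-1}$ by Geisser-Levine \cite{GL}. So it is built from $\Omega^q$, $d\Omega^{q-1}$ and $\tnu^q$. If $Z^j$ denotes the closed $j$-forms, the Cartier isomorphism gives natural exact sequences
$$0\to d\Omega^{j-1}\to Z^j\to\Omega^j\to0,\qquad0\to Z^j\to\Omega^j\to d\Omega^j\to0.$$
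By induction, $d\Omega^{q-1}$ is built from the $\Omega^j$. Evaluate on $P_\bullet$, noting that $\tnu^q(P_\bullet)$ is constant with value $\tnu^q(A)$ by Lemma \ref{lem:rigid}.
\end{proof}

\section{$\f$-cycles and mod $I$-equivalence}\label{sec:cycles}

In this section $A$ is any local ring, with maximal ideal $\mathfrak m$ and residue field $k$.

\subsection{The cycle class groups}
A map $A\to A'$ carries each subfield of $A$ isomorphically onto a subfield of $A'$. Hence the complex \eqref{eqn:def} is strictly functorial in $A$, and no moving lemma is needed for this.

A ring with a small residue field can have too few subfields. For instance, $\Q[t]/(t^2)$ has only one. For a set $T$ of variables, let $A(T)$ be the localization of $A[T]$ at $\mathfrak mA[T]$. It is big if $T$ is infinite.

\begin{defn}\label{defn:improved}
Let $T$ be countably infinite, and let $\iota_1,\iota_2:A(T)\to A(T\sqcup T)$ be the two inclusions. We put
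$$\widehat{\CH}{}^q_\f(A,n):=\ker\left(\iota_1-\iota_2:\CH^q_\f(A(T),n)\to\CH^q_\f(A(T\sqcup T),n)\right).$$
\end{defn}

\subsection{A basis for the $\f$-cycles}
The following fact goes back to Deveney-Mordeson \cite{DM}.

\begin{lem}\label{lem:intersection}
If a field $L$ is separable over each member of a family of subfields, then it is separable over their intersection.
\end{lem}

\begin{proof}
We may assume that the characteristic is $p>0$. By Mac Lane's criterion, $L/F$ is separable if and only if $L^p$ and $F$ are linearly disjoint over $F^p$. This means that for all $a_1,\dots,a_r\in F$, the reduced echelon basis of the space $\{c\in(L^p)^r\mid\sum c_ia_i=0\}$ has its entries in $F^p$. That condition passes to intersections.
\end{proof}

For $F\in\cS(A)$, let $\widetilde F$ be the union of the finite \'etale $F$-subalgebras of $A$. Since $A$ has no nontrivial idempotents, $\widetilde F$ is a field, separable algebraic over $F$. Let $\widetilde\cS(A)$ be the set of these fields, again ordered by separable inclusion. If $L\le L'$ in $\widetilde\cS(A)$, then $L'/L$ is regular, because it is separable and $L$ is separably closed in $L'$.

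A \emph{pair} is a couple $(L,Z)$ with $L\in\widetilde\cS(A)$ and $Z\subset\square^n_L$ admissible of codimension $q$. We write $(L,Z)\le(L',Z')$ if $L\le L'$ and $Z'=Z_{L'}$.

\begin{prop}\label{prop:free}
The group $z^q_\f(A,n)$ is free on the minimal pairs, and the map
$$\hocolim_{F\in\cS(A)}z^q(F,\bullet)\to z^q_\f(A,\bullet)$$
is an equivalence.
\end{prop}

\begin{proof}
It suffices to show, for each $n$, that $\hocolim z^q(F,n)$ is concentrated in degree $0$ and free on the minimal pairs.

The map $F\mapsto\widetilde F$ preserves the order. For $L\in\widetilde\cS(A)$, the $F$ with $\widetilde F\le L$ are the finitely generated subfields over which $L$ is separable. They form a directed set with union $L$: if $L=\widetilde F_1$, the finite extensions of $F_1$ in $L$ are cofinal among them. So the homotopy left Kan extension of $z^q(-,n)$ to $\widetilde\cS(A)$ is $L\mapsto z^q(L,n)$, and we may take the homotopy colimit over $\widetilde\cS(A)$. There the transition maps send basis elements to basis elements. Hence the homotopy colimit is the chain complex of the nerve of the poset of pairs.

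Let $(L,Z)$ be a pair. Let $F_0$ be the intersection of the subfields of $L$ that contain $F_Z$ and over which $L$ is separable. One of them is finitely generated, so $F_0$ is too. By Lemma \ref{lem:intersection}, $L/F_0$ is separable. The descent $(\widetilde F_0,Z_0)$ of $(L,Z)$ is therefore a pair below $(L,Z)$, and it lies below every other such pair.

Thus each pair has a least pair below it, and comparable pairs have the same one. The poset is therefore a disjoint union of posets that have a least element, and each of these is contractible.
\end{proof}

Combining the proposition with the maps $\Z(q)^{\lse}(F)\to\Z(q)^{\lse}(A)$, we obtain a natural \emph{cycle class map}
\begin{equation}\label{eqn:cl}
cl:z^q_\f(A,\bullet)\simeq\hocolim_{F\in\cS(A)}\Z(q)^{\lse}(F)[2q]\to\Z(q)^{\lse}(A)[2q].
\end{equation}

\begin{cor}\label{cor:char0}
Let $A$ be henselian of characteristic $0$. The minimal pairs correspond to the couples $(Z,\sigma)$, where $Z\subset\square^n_k$ is admissible of codimension $q$ and $\sigma:F_Z\to A$ lifts the inclusion $F_Z\subset k$. Such a couple is determined by the closed subscheme $\sigma^*Z\subset\square^n_A$ obtained by applying $\sigma$ to the equations of $Z$.
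\end{cor}

\begin{proof}
By Hensel's lemma, $\widetilde F$ maps isomorphically onto the algebraic closure in $k$ of the image of $F$. So $k/\widetilde F$ is regular. A pair $(L,Z)$ is minimal exactly when $L=\widetilde{F_Z}$, and this gives the first assertion.

The closed fiber of $\sigma^*Z$ is $Z$. Its coordinate ring is free over $A$ on the standard monomials of $Z$. Expanding the other monomials in this basis, we recover the values of $\sigma$ on the coefficients of the reduced Gr\"obner basis. These generate $F_Z$.
\end{proof}

Proposition \ref{prop:free} and Corollary \ref{cor:char0} prove Theorem \ref{thm:main}(1).

\subsection{The mod $I$-equivalence}

\begin{prop}\label{prop:modI}
Let $R$ be a local ring and $(R,I)$ a henselian pair. Reduction modulo $I$ maps the minimal pairs of $R$ onto those of $R/I$. Hence $z^q_\f(R/I,\bullet)$ is the quotient of $z^q_\f(R,\bullet)$ by the differences of minimal pairs that have the same reduction.
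\end{prop}

\begin{proof}
Points of \'etale schemes lift uniquely along $R\to R/I$. So $\widetilde F$ is the same field whether it is formed in $R$ or in $R/I$. Likewise every $F\in\cS(R/I)$ lifts to $R$: lift a separating transcendence basis, and then the remaining finite separable extension. Finally, whether $(L,Z)$ is minimal depends only on the field $L$ and on $Z$.
\end{proof}

For $R=k[[t]]$ in characteristic $0$, Corollary \ref{cor:char0} makes $z^q_\f(R,\bullet)$ a subcomplex of Bloch's complex of $\Spec R$. Two of its generators are identified in $z^q_\f(k_{m+1},\bullet)$ exactly when they are equal as subschemes modulo $t^{m+1}$.

\section{Generic translations and the case of $K$-theory}\label{sec:translation}

In \S\ref{sec:translation} and \S\ref{sec:finite}, $A$ is a big local ring with residue field $k$.

\subsection{Twisted groups}\label{sec:twist}
Let $G$ be an affine group scheme of finite type over $k_0$, possibly not smooth. We suppose given a nonempty $G$-stable open subset $U$ of a finite-dimensional representation $V$, and a $G$-torsor $U\to Y$ over a smooth integral $k_0$-scheme $Y$. For $K$-theory we only need $G=1$ and $U=Y=\Spec k_0$.

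Let $\Tors_G(B)$ be the groupoid of $G$-torsors over a ring $B$. For $P\in\Tors_G(B)$ and a quasi-affine $G$-scheme $W$, we write $W_P=(P\times W)/G$ for the twist. Thus $U_P$ is a fiberwise dense open subset of the vector bundle $V_P$. It has a projection to $Y$, which is dominant on each fiber over $\Spec B$. Over $U_P$, the pull-backs of $P$ and of $U\to Y$ are canonically isomorphic, both being $P\times U$.

\begin{defn}
\begin{enumerate}
\item A torsor $P$ over a finitely generated field $F$ is \emph{separable} if the extension $F(U_P)/k_0(Y)$ is separable. Such torsors form a groupoid $\Tors^s_G(F)$.
\item Let $H$ be a smooth affine $k_0$-group on which $G$ acts by automorphisms. We call $H$ a \emph{unirational $G$-group} if there is an equivariant morphism $h:U'\to H$, with $U'$ a nonempty $G$-stable open subset of a representation $V'$, whose image is a dense subset of the identity component $H^0$.
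\end{enumerate}
\end{defn}

A separable torsor stays separable over a separable extension of $F$. The generic fiber of $U\to Y$ is separable, because both projections $(U\times U)/G\to Y$ are smooth.

Finite \'etale groups with a $G$-action, representations of $G$, and $GL_N$ with the trivial action are unirational $G$-groups. So are finite products of unirational $G$-groups.

\subsection{The translation argument}
Fix $P_0\in\Tors_G(A)$. Let $\cS(P_0)$ be the category of triples $(F,P,\alpha)$, where $F\in\cS(A)$, $P\in\Tors^s_G(F)$ and $\alpha:P_A\simeq P_0$. A morphism consists of a relation $F\le F'$ and an isomorphism $P_{F'}\simeq P'$ compatible with $\alpha$ and $\alpha'$. There is at most one, because $F'\to A$ is faithfully flat. We use $\alpha$ to view $H_P(F)$ as a subgroup of $H_{P_0}(A)$.

\begin{prop}\label{prop:key}
For every unirational $G$-group $H$, the map
$$\hocolim_{(F,P,\alpha)\in\cS(P_0)}B(H_P(F))\to B(H_{P_0}(A))$$
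of classifying spaces of discrete groups is a weak equivalence.
\end{prop}

\begin{proof}
Homotopy colimits of spaces commute with base change. So the homotopy fiber is the homotopy colimit of the sets of cosets $H_P(F)\backslash H_{P_0}(A)$. This is the nerve of the preordered set $\mathcal C$ of quadruples
$$c=(F,P,\alpha,H_P(F)x),\qquad x\in H_{P_0}(A).$$
Let $\mathcal C_1\subset\mathcal C$ be finite, possibly empty. We construct $c_0\in\mathcal C$ and an order-preserving map $\mathcal C_1\to\mathcal C$, $c\mapsto c^+$, such that
\begin{equation}\label{eqn:zigzag}
c\le c^+\ge c_0.
\end{equation}
Then $\mathcal C$ is nonempty and each inclusion $\mathcal C_1\to\mathcal C$ is null-homotopic, so $\mathcal C$ is contractible.

\medskip

\textbf{The generic point.} Choose a basis of the free $A$-module $(V\oplus V')_{P_0}$, and a representative $x$ for each $c\in\mathcal C_1$. Choose a finitely generated subfield $k_1\subset k$ that contains the images of the fields $F$ occurring in $\mathcal C_1$, and over which the reductions of $P_0$, of this basis, and of all the $\alpha$ and $x$ are defined.

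As $A$ is big, there is $(u,u')\in(V\oplus V')_{P_0}(A)$ whose coordinates have residues algebraically independent over $k_1$. It lies in $(U\times U')_{P_0}(A)$. Put $b=h(u')\in H_{P_0}(A)$.

\medskip

\textbf{The map $c\mapsto c^+$.} For $c\in\mathcal C_1$, consider the point
$$(u,xb):\Spec A\to(U\times H)_P.$$
Let $\bar x\in H_P(k_1)$ be the reduction of $x$. Over $k_1$, the morphism $(v,v')\mapsto(v,\bar x\,h(v'))$ from $(U\times U')_P$ dominates the irreducible component $U_P\times\bar xH^0_P$. The reduction of $(u,u')$ lies over the generic point of its source. Hence $(u,xb)$ sends the closed point of $\Spec A$ to a generic point of the smooth $F$-scheme $(U\times H)_P$.

Since $A$ is local, $(u,xb)$ factors through the local ring of that point. This ring is a finitely generated separable field extension of $F$. Let $F^+\subset A$ be its image. It does not change if we multiply $x$ on the left by an element of $H_P(F)$. Let $c^+$ be the base change of $c$ to $F^+$, so that $c\le c^+$.

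If $c\le c'$, we may compute both $F^+$ and $F'^+$ with the same $x$. Then $F'^+$ is a localization of $F^+\otimes_FF'$, so it is separable over $F^+$. Hence $c^+\le c'^+$.

\medskip

\textbf{The object $c_0$.} The composite of $u$ with $U_{P_0}\to Y$ sends the closed point to the generic point of $Y$. It thus identifies $k_0(Y)$ with a subfield $F_0\subset A$. Let $Q$ be the generic fiber of $U\to Y$, a separable torsor over $F_0$. By \S\ref{sec:twist}, the point $u$ gives $\alpha_0:Q_A\simeq P_0$. Put
$$c_0=(F_0,Q,\alpha_0,H_Q(F_0)b^{-1}).$$
For $c\in\mathcal C_1$, we have extensions $F_0\subset F(U_P)\subset F^+$. The first is separable because $P$ is, and the second because $H$ is smooth. The point $u\in U_P(F^+)$ gives $Q_{F^+}\simeq P_{F^+}$, compatibly with $\alpha_0$ and $\alpha$. Finally $xb\in H_P(F^+)$, so $x$ and $b^{-1}$ lie in the same coset of $H_P(F^+)$. Thus $c_0\le c^+$, which proves \eqref{eqn:zigzag}.
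\end{proof}

We pass from spaces to complexes. Let $\Lambda$ be $\Z$ or $\F_p$. For a functor $T$ from finitely generated free $\Lambda$-modules to abelian groups, let $LT$ be its left derived functor on simplicial $\Lambda$-modules.

\begin{cor}\label{cor:linear}
Let $H$ be a commutative unirational $G$-group.
\begin{enumerate}
\item If $H$ takes values in $\Lambda$-modules, then for every $T$ we have
$$\hocolim_{\cS(P_0)}LT(H_P(F)[1])\simeq LT(H_{P_0}(A)[1]).$$
\item We have
$$\hocolim_{F\in\cS(A)}\ \hocolim_{P\in\Tors^s_G(F)}H_P(F)\simeq\hocolim_{P\in\Tors_G(A)}H_P(A).$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Yoneda's lemma, $T$ has a left resolution by direct sums of the functors $N\mapsto\Z[N^r]$. The derived functor of the latter sends $N[1]$ to the chain complex of $B(N^r)$. So we apply Proposition \ref{prop:key} to the groups $H^r$.

(2) The category of couples $(F,P)$ maps to the groupoid $\Tors_G(A)$, with homotopy fiber $\cS(P_0)$ over $P_0$. It therefore suffices to show $\hocolim_{\cS(P_0)}H_P(F)\simeq H_{P_0}(A)$ for each $P_0$. This is (1) for $\Lambda=\Z$ and $T$ the identity.
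\end{proof}

\subsection{$K$-theory}
\begin{defn}
A functor $\Phi$ from local rings to spectra, or to $D(\Z)$, is \emph{determined by fields} if $\hocolim_{F\in\cS(A)}\Phi(F)\to\Phi(A)$ is an equivalence for every big $A$.
\end{defn}

This property is preserved by shifts, cones, retracts and homotopy colimits of functors.

\begin{prop}\label{prop:K}
The functors $K$ and $\Z(q)^{\lse}\otimes\Q$ are determined by fields.
\end{prop}

\begin{proof}
For a local ring $R$, the spectrum $K(R)$ is attached by Segal's construction to a $\Gamma$-space whose values are the powers of $\coprod_NBGL_N(R)$. So $K$ is built by shifts and homotopy colimits from the functors $R\mapsto\Sigma^\infty_+B(H(R))$, where $H$ is a finite product of general linear groups. These are determined by fields, by Proposition \ref{prop:key} with $G=1$. By Theorem \ref{thm:EM}(2), $\Z(q)^{\lse}[2q]\otimes\Q$ is a retract of $K\otimes\Q$.
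\end{proof}

\section{The case of finite coefficients}\label{sec:finite}

We now treat the three kinds of functors that occur in Lemma \ref{lem:finite}.

\subsection{Differential forms}
Let $k_0=\F_p$. The next lemma is the usual excision property of polynomial functors (cf. \cite{Go}), combined with Corollary \ref{cor:linear}.

\begin{lem}\label{lem:poly}
Let $T$ be a functor from $\F_p$-vector spaces to abelian groups that commutes with filtered colimits, and whose cross effects of order $>d$ vanish. Then the functor sending a local ring to the value of $T$ on its underlying vector space is determined by fields.
\end{lem}

\begin{proof}
For a vector space $N$ and $J\subset\{0,\dots,d\}$, let $N_J$ be the simplicial vector space attached to the complex $N^J\to N$ given by the sum, placed in degrees $1$ and $0$. Its term of degree $i$ is $N\oplus(N^i)^J$. In each simplicial degree, the total cofiber of the cube $J\mapsto T(N_J)$ is thus a sum of cross effects of order $>d$, and it vanishes.

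Hence $T(N)=T(N_\emptyset)$ is the homotopy limit of the $T(N_J)$ with $J\ne\emptyset$. This limit is finite. For such $J$ we have $N_J\simeq N^{|J|-1}[1]$, so $T(N_J)\simeq LT_J(N[1])$, where $T_J(N)=T(N^{|J|-1})$. Now apply Corollary \ref{cor:linear}(1) with $G=1$ and $H=\mathbb G_a$.
\end{proof}

\begin{prop}\label{prop:forms}
If $k_0=\F_p$, then each $L\Omega^j$ is determined by fields.
\end{prop}

\begin{proof}
Let $\Sym$ be the symmetric algebra functor on $\F_p$-vector spaces. A ring $B$ has the bar resolution by the polynomial rings $\Sym^{\circ(i+1)}(B)$. So $L\Omega^j_B$ is the realization of a simplicial group with terms $\Omega^j_{\Sym^{\circ(i+1)}(B)}$.

Each term is a functor of the vector space $B$. Placing $B$ in degree $1$ decomposes it into a direct sum of homogeneous parts. The part of degree $d$ has no cross effects of order $>d$, so Lemma \ref{lem:poly} applies to it.
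\end{proof}

\subsection{Chains of finite algebras}\label{sec:chains}
Suppose that for each local ring $B$ we have a category $\cE(B)$ of finite free $B$-algebras, compatible with base change, and abelian groups $M(E/B)$ for $E\in\cE(B)$, functorial in $E$ and in $B$. Let $\cE_n(B)$ be the groupoid of chains $E_0\to\cdots\to E_n$ in $\cE(B)$. We consider the following conditions.
\begin{enumerate}
\item[(a)] Naturally in $B$, the groupoid $\cE_n(B)$ is a disjoint union of groupoids $\Tors_G(B)$, where each $G$ comes with a torsor $U\to Y$ as in \S\ref{sec:twist}.
\item[(b)] For a finitely generated field $F$, the chains whose torsor is separable are exactly the chains in a full subcategory $\cE^s(F)\subset\cE(F)$.
\item[(c)] For each $G$ in (a), there are commutative unirational $G$-groups $H_0,H_1,H_2$ and an exact sequence
$$0\to H_{2,P}(B)\to H_{1,P}(B)\to H_{0,P}(B)\to M(E_0/B)\to0,$$
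natural in $B$ and in the torsor $P$ of the chain.
\end{enumerate}

\begin{lem}\label{lem:chains}
Under {\rm(a)--(c)}, we have
$$\hocolim_{F\in\cS(A)}\ \hocolim_{E\in\cE^s(F)}M(E/F)\simeq\hocolim_{E\in\cE(A)}M(E/A).$$
\end{lem}

\begin{proof}
For any category $\cE$, the Bousfield-Kan formula can be written with groupoids of chains:
$$\hocolim_{E\in\cE}M(E)\simeq\hocolim_{[n]\in\Delta^{\rm op}}\ \hocolim_{(E_0\to\cdots\to E_n)\in\cE_n}M(E_0).$$
So we may fix $n$, and by (a) and (b) we may fix $G$. By (c), we may then replace $M$ by the $H_i$, and Corollary \ref{cor:linear}(2) applies.
\end{proof}

In both applications, $E\mapsto E\otimes_BE'$ is an endofunctor of $\cE(B)$ for each $E'\in\cE(B)$, and the maps $E\to E\otimes_BE'\leftarrow E'$ belong to $\cE(B)$. This lets us compute the homotopy colimits.

\begin{lem}\label{lem:cofinal}
In this situation, let $\pi:\cE(B)\to D$ be a functor onto a poset. Then $D$ is directed, and $\hocolim_{\cE(B)}N\circ\pi\simeq\colim_DN$ for every functor $N$ from $D$ to abelian groups.
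\end{lem}

\begin{proof}
Tensor products give upper bounds in $D$. For each $E'$, the full subcategory of those $E$ with $\pi(E)\ge\pi(E')$ is contracted by $E\to E\otimes_BE'\leftarrow E'$. So $\pi$ is homotopy cofinal, and directed colimits are exact.
\end{proof}

\subsection{\'Etale cohomology}
\begin{prop}\label{prop:etale}
For a prime $\ell\ne{\rm char}(k_0)$, each functor ${\rm H}^j_{\et}(-,\mu_\ell^{\otimes q})$ is determined by fields.
\end{prop}

\begin{proof}
Put $\mu=\mu_\ell^{\otimes q}$. Let $\cE(B)$ be the category of nonzero finite \'etale $B$-algebras, and let $M(E/B)$ be the \v Cech group $\check{\rm H}^j(E/B,\mu)$.

A chain in $\cE(B)$ is a form of a chain $S_0\leftarrow\cdots\leftarrow S_n$ of finite sets. Let $G$ be its finite automorphism group, let $U$ be the free locus in the regular representation, and let $Y=U/G$. This gives (a). Up to \'etale covers, $U_P\to Y$ is the projection $P\times U\to U$. Since $k_0$ is perfect, every torsor is separable, which gives (b) with $\cE^s=\cE$.

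The \v Cech complex of $E_0/B$ consists of the $B$-points of the twists of the finite \'etale groups $C^i={\rm Map}(S_0^{i+1},\mu)$. If $Z^i\subset C^i$ are the cocycles, then $Z^{j-1}\to C^{j-1}\to Z^j$ gives (c).

Any two maps $E\to E'$ induce the same map on \v Cech cohomology. So $M$ factors through the poset in which $E\le E'$ when a map exists. By Lemma \ref{lem:cofinal}, $\hocolim_{\cE(B)}M={\rm H}^j(\pi_1(B),\mu)$, and by Lemma \ref{lem:chains} this functor is determined by fields.

It remains to see that ${\rm H}^j(\pi_1(B),\mu)={\rm H}^j_{\et}(B,\mu)$ when $B$ is a field or $B=A$. The first case is clear. For the second, we use the theorem of Kerz \cite[\S7]{Ke1}, which rests on \cite{V2}: for a semi-local ring $R$ containing an infinite field of characteristic $\ne\ell$, the group ${\rm H}^i_{\et}(R,\mu_\ell^{\otimes i})$ is generated by symbols of units. This applies to all finite \'etale $A$-algebras, because $A$ is big. On the universal cover of $A$ every unit is an $\ell$-th power, so this cover has no cohomology with coefficients in $\mu$ in positive degrees. The Hochschild-Serre spectral sequence finishes the proof.
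\end{proof}

\subsection{The cokernel of $1-C^{-1}$}
Let $k_0=\F_p$ and let $B$ be a local ring. A \emph{root algebra} over $B$ is an algebra
$$E\simeq B[y_1,\dots,y_r]/(y_1^p-b_1,\dots,y_r^p-b_r),\qquad b_i\in B,$$
and we call $y_1,\dots,y_r$ a \emph{$p$-basis}. The ring $E$ is local, and $\phi(e)=e^p$ defines a ring homomorphism $\phi:E\to B$.

Elements of $E$ form a $p$-basis if and only if their differentials form a basis of $\Omega_{E/B}$. Indeed, by Nakayama's lemma this can be checked on the geometric closed fiber, which is a base change of
$$D_r:=\F_p[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p).$$
The same argument shows that every fppf form of $D_r$ over $B$ is a root algebra.

Let $\cE(B)$ be the category of root algebras, where we only allow the maps $E\to E'$ for which $\Omega_{E/B}\otimes_EE'\to\Omega_{E'/B}$ is split injective. Equivalently, a $p$-basis of $E$ maps to part of a $p$-basis of $E'$. Put $M(E/B)=\tnu^q(E/B)$.

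\begin{lem}\label{lem:root}
Conditions {\rm(a)--(c)} of \S\ref{sec:chains} hold, and $\cE^s(F)$ consists of the root algebras that are fields.
\end{lem}

\begin{proof}
(a) A chain $E_\bullet$ has an \emph{adapted} $p$-basis, that is, a $p$-basis $y_1,\dots,y_r$ of $E_n$ whose first $r_i$ members form a $p$-basis of $E_i$. After adjoining $p$-th roots of the $b_a=y_a^p$ to $B$, the chain becomes the standard chain $D_{r_0}\subset\cdots\subset D_{r_n}$. Conversely, forms of the standard chain are chains in $\cE(B)$.

Let $G$ be the automorphism group scheme of the standard chain, and let $U$ be the scheme of its adapted $p$-bases. It is open in a product of copies of the $D_{r_i}$, which is a representation of $G$. Let $Y=\mathbb A^r$, with coordinates $b_1,\dots,b_r$. The map $U\to Y$, $y\mapsto(y_a^p)$, identifies $U$ with the scheme of isomorphisms from the chain defined over $Y$ by the equations $y_a^p=b_a$ to the standard chain. So it is a $G$-torsor.

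(b) For a chain over $F$, the twist $U_P$ is its scheme of adapted $p$-bases. The field $F'=F(U_P)$ is purely transcendental over $F$, and the generic $p$-basis gives
$$E_n\otimes_FF'\simeq F'\otimes_{\F_p(Y)}\F_p(Y)^{1/p}.$$
By Mac Lane's criterion, $F'/\F_p(Y)$ is separable if and only if this ring is reduced. That holds exactly when $E_n$ is a field, and then all the $E_i$ are fields.

(c) Put $D=D_{r_0}$. Let $H_1$ and $H_0$ be the vector groups of the representations $\Omega^q_D$ and $\Omega^q_D/d\Omega^{q-1}_D$. Their twists have as $B$-points $\Omega^q_{E_0/B}$ and its quotient by the exact forms. Let $H_2$ be the kernel of the equivariant homomorphism $1-C^{-1}:H_1\to H_0$. The required sequence is exact by construction, and we must show that $H_2$ is a unirational $G$-group.

Since $C^{-1}$ is $p$-linear, the differential of $1-C^{-1}$ is the projection, which is surjective. So $H_2$ is smooth, with Lie algebra $d\Omega^{q-1}_D$. If $q=0$, it is \'etale and we are done.

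Let $q\ge1$, and let $D^\times\subset D$ be the open subscheme of units. Consider the equivariant morphism
$$h:(D^\times)^{Nq}\to H_2^0,\qquad(u_{ij})\mapsto\sum_{i=1}^Nd\log u_{i1}\wedge\cdots\wedge d\log u_{iq}.$$
For $N$ large, choose a point at which all $u_{i1}=1$ and the forms $\omega_i=d\log u_{i2}\wedge\cdots\wedge d\log u_{iq}$ generate the $D$-module $\Omega_D^{q-1}$. The image of the differential of $h$ at this point contains all $\sum_id(a_i\omega_i)$ with $a_i\in D$. So the differential is surjective, and $h$ is dominant.
\end{proof}

\begin{prop}\label{prop:nu}
If $k_0=\F_p$, then $\tnu^q$ is determined by fields.
\end{prop}

\begin{proof}
The homomorphism $\phi:E\to B$ maps $B$ into $B^p$. It therefore induces maps $\tnu^q(E/B)\to\tnu^q(B/B^p)=\tnu^q(B)$, natural in $E$ and $B$. By Lemmas \ref{lem:chains} and \ref{lem:root}, it suffices to show that these maps give equivalences
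$$\hocolim_{\cE^s(F)}\tnu^q(E/F)\simeq\tnu^q(F),\qquad\hocolim_{\cE(A)}\tnu^q(E/A)\simeq\tnu^q(A).$$

The category $\cE^s(F)$ has the terminal object $F^{1/p}$, because a $p$-basis of an intermediate field of $F^{1/p}/F$ extends to one of $F^{1/p}$. For this object $\phi$ is an isomorphism. This gives the first equivalence.

For $E\in\cE(A)$, the kernel of $\phi$ is a nil ideal. Lemma \ref{lem:rigid} gives $\tnu^q(E/A)=\tnu^q(\phi(E)/A^p)$. So the functor factors through the poset of subrings $\phi(E)=A^p[b_1,\dots,b_r]$ of $A$. Their union is $A$, and Lemma \ref{lem:cofinal} gives the second equivalence.
\end{proof}

\section{The geometric presentations}

\subsection{Big local rings}
\begin{proof}[Proof of Theorem \ref{thm:fields} and Theorem \ref{thm:main}$(2)$]
The statement on $K$-theory is Proposition \ref{prop:K}. Let $C$ be the cone of
$$\hocolim_{F\in\cS(A)}\Z(q)^{\lse}(F)\to\Z(q)^{\lse}(A).$$
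By Proposition \ref{prop:K}, $C\otimes\Q=0$. For a prime $\ell\ne{\rm char}(k_0)$, Lemma \ref{lem:finite}(1) and Proposition \ref{prop:etale} give $C/\ell=0$. In characteristic $p$, Lemma \ref{lem:finite}(2) and Propositions \ref{prop:forms} and \ref{prop:nu} give $C/p=0$.

Hence $C=0$, and the cycle class map \eqref{eqn:cl} is an equivalence. Both statements now follow from Theorem \ref{thm:EM}(1).
\end{proof}

\subsection{Arbitrary residue fields}
The argument for the next lemma is that of \cite{Ke2}.

\begin{lem}\label{lem:equalizer}
Let $\Phi={\rm H}^i(\Z(q)^{\lse}(-))$. For every local ring $A$, the sequence
$$0\to\Phi(A)\to\Phi(A(T))\xrightarrow{\iota_1-\iota_2}\Phi(A(T\sqcup T))$$
is exact.
\end{lem}

\begin{proof}
Suppose first that the residue field $k$ is infinite. The ring $A(T)$ is a filtered colimit of rings $A[s][1/g]$, where $s$ is a finite tuple of variables and $g$ is nonzero modulo $\mathfrak m$. Each has an $A$-point, so $\Phi(A)\to\Phi(A(T))$ is injective.

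Let $\xi$ be in the kernel of $\iota_1-\iota_2$. For $s$ large, $\xi$ is defined over some $A[s][1/g]$, and $\xi(s)=\xi(s')$ holds over some $A[s,s'][1/g']$. Here $g'$ is nonzero modulo $\mathfrak m$ and divisible by $g(s)g(s')$. Choose a tuple $a$ in $A$ such that $g'(s,a)$ is nonzero modulo $\mathfrak m$. Substituting $s'=a$ shows that $\xi$ is the image of $\xi(a)\in\Phi(A)$.

Now let $k$ be finite. For a finite extension $k_1/k_0$, the transfers on smooth algebras, applied to $P_\bullet\otimes k_1$, give natural maps $\Phi(B\otimes k_1)\to\Phi(B)$. Their composite with the pull-back is multiplication by $[k_1:k_0]$.

Let $\ell$ be a prime not dividing $[k:k_0]$, and let $k_\infty/k_0$ be the $\Z_\ell$-extension. Then $A'=A\otimes k_\infty$ is local with infinite residue field, and $A'(T)=A(T)\otimes k_\infty$. By the first case, each homology class of our sequence dies over a finite layer of $k_\infty$. So it is killed by a power of $\ell$. Using two such primes, we see that it is zero.
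\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(3)$]
The rings $A(T)$ and $A(T\sqcup T)$ are big. So $cl$ and Lemma \ref{lem:equalizer} identify $\widehat{\CH}{}^q_\f(A,n)$ with ${\rm H}^{2q-n}(\Z(q)^{\lse}(A))$ for all $n$. Theorem \ref{thm:EM}(1) gives (3), as well as the last assertion on Artin rings.
\end{proof}

By Theorem \ref{thm:EM}, the improved groups have the two properties expected of higher Chow groups.

\begin{cor}
For every local ring $A$ containing a field, we have $\widehat{\CH}{}^n_\f(A,n)\simeq\widehat K^M_n(A)$. There is a natural spectral sequence
$$E_2^{a,b}=\widehat{\CH}{}^{-b}_\f(A,-a-b)\Rightarrow K_{-a-b}(A),$$
and it degenerates rationally.
\end{cor}

\section{Artin algebras off the Milnor range}

In this section $k$ has characteristic $0$.

\subsection{The truncated polynomial rings}
The de Rham computation below is standard; cf. \cite[\S3]{Bo}. We include it because we need the degrees in $t$.

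\begin{proof}[Proof of Theorem \ref{thm:artin}$(1)$]
Put $e=m+1$, $R=k[t]$ and $J=(t^e)$. By \cite[VIII.2.2]{Il}, the complex $L\Omega^{<q}_{R/J}$ is
$$R/J^q\to\Omega^1_R/J^{q-1}\to\cdots\to\Omega^{q-1}_R/J.$$
Consider its part of degree $w\ge1$ in $t$. The term $t^w\Omega^i_k$ occurs when $w<e(q-i)$, and the term $t^{w-1}dt\wedge\Omega^i_k$ occurs when $w\le e(q-i-1)$. When both occur, the component of the differential between them is multiplication by $w$.

So the relative cohomology in degree $i$ is the sum of the $t^w\Omega^i_k$ with $e(q-i-1)<w<e(q-i)$. Take $i=2q-n-1$, and apply Theorems \ref{thm:main}(3) and \ref{thm:EM}(3).
\end{proof}

If $\lambda\in k^\times$ is algebraic over $\Q$, the substitution $\lambda^*:t\mapsto\lambda t$ acts on the summand $t^w\Omega_k^{2q-n-1}$ as multiplication by $\lambda^w$.

\subsection{Comparison with the ${\rm d}$-cycles}
Let $X=\Spec\C[[t]]$. We recall the definitions of \cite[\S\S3.4, 3.7]{P2}. An integral cycle $Z\subset X\times\square^n$ is a ${\rm d}$-cycle if its closure $\overline Z\subset X\times(\mathbb P^1)^n$ meets both $X\times\overline\Sigma$ and $\{0\}\times\overline\Sigma$ properly, for every face $\Sigma\subset\square^n$.

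The complex $z^q_{\rm d}(X/(m+1),\bullet)$ is the quotient of the complex of ${\rm d}$-cycles by the differences $[\mathcal A_1]-[\mathcal A_2]$. Here $\mathcal A_1,\mathcal A_2$ are coherent algebras on $X\times(\mathbb P^1)^n$ that are isomorphic modulo $t^{m+1}$, and whose associated cycles $[\mathcal A_i]$ on $X\times\square^n$ are ${\rm d}$-cycles.

\begin{proof}[Proof of Theorem \ref{thm:artin}$(2)$]
Let $w\ge m+1$, and put
$$X_1=\Spec\C[[s,t]]/(s^w-t^w),\qquad X_2=\Spec\C[[s,t]]/(s^w).$$
Let $Z$ be an integral ${\rm d}$-cycle. Pull $\mathcal O_{\overline Z}$ back along $s:X_i\to X$, and push it forward along the finite flat map $t:X_i\to X$. We obtain coherent algebras $\mathcal A_1,\mathcal A_2$, which are flat over $X$ because $\overline Z$ is. They are isomorphic modulo $t^{m+1}$, because $X_1$ and $X_2$ are. Their cycles are
$$[\mathcal A_1]=\sum_{\zeta^w=1}\zeta^*Z,\qquad[\mathcal A_2]=w\,(X\times Z_0),$$
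where $Z_0$ is the cycle of the special fiber of $Z$. The second is a ${\rm d}$-cycle, since the closure of $Z_0$ lies in the special fiber of $\overline Z$. It is fixed by every $\lambda^*$.

Hence the operator $(2^*-1)\sum_{\zeta^w=1}\zeta^*$ vanishes on $\CH^q_{\rm d}(X/(m+1),n)$ for all $w\ge m+1$. If $q<n<2q$, then by part (1) the motivic group has a nonzero summand $t^w\Omega_\C^{2q-n-1}$ with $w>m+1$. On that summand the same operator is multiplication by $(2^w-1)w\ne0$.
\end{proof}

The relation used here identifies $w$ distinct branches with one branch of multiplicity $w$. The congruence of Proposition \ref{prop:modI} only identifies one generator with another, so it never does this.

\subsection{The tangent complex of Bloch's complex}
Let $Z\subset\square^n_k$ be admissible. A derivation $F_Z\to k$ extends uniquely to the algebraic closure of $F_Z$ in $k$, and this field contains $F_{Z'}$ for every component $Z'$ of a face of $Z$. So Bloch's differential makes
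$$Tz^q(k,n):=\bigoplus_{Z}\Der(F_Z,k)$$
into a complex, where $Z$ runs over the admissible cycles of codimension $q$.

The following statement is an analogue, for Bloch's complex in all weights, of the exactness conjectured by J.-L. Cathelineau \cite{Ca} for infinitesimal polylogarithmic complexes. Its top homology is the group found by Bloch-Esnault \cite{BE}. That derivations of fields of definition govern tangents to cycles is also a theme of Green-Griffiths \cite{GG}.

\begin{thm}\label{thm:tangent}
Let $k$ have infinite transcendence degree over $\Q$, and let $q\ge1$. Then ${\rm H}_n(Tz^q(k,\bullet))$ is $\Omega^{q-1}_k$ for $n=q$, and $0$ otherwise.
\end{thm}

\begin{proof}
Let $N$ be a finite-dimensional $k$-vector space, and let $k\oplus N$ be the square-zero extension. By Corollary \ref{cor:char0}, the kernel of $z^q_\f(k\oplus N,\bullet)\to z^q(k,\bullet)$ has terms $\bigoplus_Z\widetilde\Z[\Der(F_Z,N)]$, where $\widetilde\Z[-]$ is the augmentation ideal. Since $cl$ is an equivalence, Theorem \ref{thm:EM} identifies this complex, naturally in $N$, with the fiber of
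$$L\Omega^{<q}_{k\oplus N}[2q-1]\to\Omega^{<q}_k[2q-1].$$
Apply both sides degreewise to the simplicial vector space $\Sigma^ik$, shift by $-i$, and compare the homology in a fixed degree for $i$ large.

For a $\Q$-vector space $W$, the map $\widetilde\Z[\Sigma^iW]\to\Sigma^iW$ is an isomorphism on homology in degrees $<2i$. So the first side gives the homology of $Tz^q(k,\bullet)$.

On the second side, we may replace $k\oplus\Sigma^ik$ by $\Sym_k(\Sigma^ik)$, which agrees with it in degrees $<2i$. For the same reason, only the part of degree one in the generator contributes. After the shift by $-i$, this is the part of degree one in $t$ of $\Omega^{<q}_{k[t]}[2q-1]$. Its only homology is $t\,\Omega^{q-1}_k$, in degree $q$.
\end{proof}

\end{document}
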